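\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Msh}{\mathcal M^{\#}_{T,\alpha}}

\title{Pointwise $\ell^r$-sparse domination by a Vitali selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lorist's pointwise $\ell^r$-sparse domination theorem in spaces of homogeneous type. The usual proof builds a family of cubes by iterated Calder\'on--Zygmund decompositions, shows that it is sparse, and patches local estimates together. We instead take a maximal disjoint collection of good sets, as in Vitali's covering lemma. The associated balls are sparse by definition, and the domination follows from maximality, on the whole space at once. The argument works for every dilation parameter $\alpha\ge1$.
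\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $(S,d,\mu)$ be a space of homogeneous type as in \cite{Lo}. Thus $d$ is a quasi-metric with $d(s,t)\le c_d(d(s,u)+d(u,t))$, and $\mu$ is a doubling Borel measure. Balls are Borel sets of positive finite measure. Each ball $B$ comes with a centre and a radius $\rho(B)$, and $tB$ is the concentric ball of radius $t\rho(B)$. Dependence on $S$ means dependence on $c_d$ and the doubling constant.

A family $\mathcal S$ of sets is \emph{$\eta$-sparse} if there are pairwise disjoint measurable sets $E_Q\subseteq Q$, $Q\in\mathcal S$, with $\mu(E_Q)\ge\eta\mu(Q)$. As in \cite{Lo}, \emph{cubes} are the members of the adjacent dyadic systems of Hyt\"onen and Kairema \cite{HK}. Adjacency means that every ball $B$ lies in a cube $Q$ of diameter $\lesssim_S\rho(B)$, so that $\mu(Q)\lesssim_S\mu(B)$.

Let $X,Y$ be Banach spaces. For an $X$-valued function $f$ put
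\[
\langle f\rangle_{p,Q}=\Big(\frac1{\mu(Q)}\int_Q\|f\|^p\,d\mu\Big)^{1/p}.
\]
For an operator $T$ from $X$-valued to $Y$-valued functions put
\[
\Msh f(s)=\sup_{B\ni s}\ \esssup_{s',s''\in B}
\big\|T(f\one_{S\setminus\alpha B})(s')-T(f\one_{S\setminus\alpha B})(s'')\big\|,
\]
where the supremum is over balls.

\begin{theorem}\label{main}
Let $p_1,p_2,r\in[1,\infty)$, $p_0=\max\{p_1,p_2\}$ and $\alpha\ge1$. Assume that
\begin{itemize}
\item $T\colon L^{p_1}(S;X)\to L^{p_1,\infty}(S;Y)$ is linear and bounded;
\item $\Msh\colon L^{p_2}(S;X)\to L^{p_2,\infty}(S)$ is bounded;
\item for all disjointly and boundedly supported $f_1,\dots,f_n\in L^{p_0}(S;X)$,
\begin{equation}\label{sub}
\Big\|T\Big(\sum_kf_k\Big)(s)\Big\|\le C_r\Big(\sum_k\|Tf_k(s)\|^r\Big)^{1/r}
\quad\text{for a.e. }s\in S.
\end{equation}
\end{itemize}
Let $C_T$ be the sum of the two operator norms. There is $\eta\in(0,1)$, depending only on $S$ and $\alpha$, such that for every boundedly supported $f\in L^{p_0}(S;X)$ there is an $\eta$-sparse family $\mathcal S$ of cubes with
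\[
\|Tf(s)\|\lesssim_{S,\alpha}C_TC_r
\Big(\sum_{Q\in\mathcal S}\langle f\rangle_{p_0,Q}^r\one_Q(s)\Big)^{1/r}
\quad\text{for a.e. }s\in S.
\]
The same holds with balls in place of cubes.
\end{theorem}

This is \cite[Theorem 1.1]{Lo}. There it is also assumed that $\alpha\ge3c_d^2/\delta$, where $\delta$ is the scale ratio of the dyadic systems.

\subsection{Previous proofs}
Lorist's theorem extends the principle of Lerner and Ombrosi \cite{LO}, which builds on work of Lacey \cite{La} and Lerner \cite{Le}. The simplest proof we know of is the argument of \cite{LO,Lo}, whose local part was streamlined by Lerner, Lorist and Ombrosi \cite[Theorem 3.2, \S3.4, \S4.2]{LLO}. It remains the standard tool. It is invoked in \cite{CLR,Le26}, and the recent variant \cite[Proposition 5.1]{DP} uses the same kind of stopping time. After using the weak type bounds to attach a small exceptional set to each cube, the proof runs as follows.
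\begin{enumerate}
\item Inside a dyadic cube, take the Calder\'on--Zygmund decomposition of the indicator of its exceptional set.
\item Iterate in the resulting cubes. Estimate the measure of each generation, to show that the family is sparse and that the iteration stops at almost every point.
\item Telescope along nested cubes, comparing consecutive truncations at a point that is exceptional for neither.
\item Pass from one cube to $S$, by constructing a partition of $S$ into dyadic cubes whose dilates all contain the support of $f$ \cite[Lemma 2.2]{Lo}. This is the source of the restriction on $\alpha$.
\item Enlarge the dilated cubes to cubes.
\end{enumerate}

There are also approaches without dyadic cubes. Karagulyan \cite{K1} treats general ball-bases by a considerably longer construction. He obtains an $\ell^1$ bound on a given ball under a pointwise oscillation hypothesis, and in \cite[Proposition 3.1]{K2} he isolates a function-free sparsification result. Sparse form bounds are proved with Whitney covers in \cite{CDPV}.

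\subsection{What is new}
We keep steps (3) and (5), which come from \cite{LO,Lo}. We replace steps (1), (2) and (4), and the dyadic structure on which they rest, by one maximal selection, Lemma~\ref{chain}. The resulting proof has no Calder\'on--Zygmund or Whitney decomposition, no estimate of a sum of measures, and no local-to-global step. Cubes enter only in the last paragraph, because the statement asks for them.

The selection is modelled on Vitali's covering lemma and on the selection of C\'ordoba and Fefferman \cite{CF}. Conde-Alonso, Lorist and Rey \cite[\S1]{CLR} recently used a selection of the latter kind to dominate maximal functions. Our observation is that, if one selects among subsets of \emph{good sets}, maximality links the selected balls into chains along which a general operator can be telescoped.

Sections~\ref{s:chain} and~\ref{s:proof} contain the whole proof of Theorem~\ref{main}. Like the earlier proofs, it uses the Lebesgue density theorem \cite[Theorem 3.14]{AM}: for measurable $N\subseteq S$ and a.e.\ $s\in N$,
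\[
\mu(N\cap B(s,\rho))/\mu(B(s,\rho))\to1\qquad(\rho\to0).
\]
Section~\ref{s:local} is a supplement on the localized dyadic version of the theorem.

\section{The selection}\label{s:chain}

Put $K=3c_d^2$. Two applications of the quasi-triangle inequality show that for balls $A,B$,
\begin{equation}\label{engulf}
A\cap B\neq\varnothing\ \text{ and }\ \rho(A)\le\rho(B)
\quad\Longrightarrow\quad A\subseteq KB.
\end{equation}
Write $A^*=K^4A$. By doubling, fix $\eps\in(0,\frac13]$, depending only on $S$, such that
\begin{equation}\label{eps}
\eps\,\mu(A^*)\le\tfrac13\mu(A)\qquad\text{for every ball }A.
\end{equation}

\begin{lemma}\label{chain}
Let $F\subseteq S$ be bounded. For each ball $B$ let $G_B\subseteq B$ be measurable with $\mu(B\setminus G_B)\le\eps\mu(B)$. Write $B\to B'$ if
\[
\mu(G_B\cap G_{B'})>0\qquad\text{and}\qquad tB\subseteq tB'\ \text{ for all }t\ge1.
\]
Then there is a countable $\eps$-sparse family $\mathcal B$ of balls such that for a.e.\ $s\in S$ there are distinct $B_0,\dots,B_m\in\mathcal B$, $m\ge0$, with
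\[
s\in G_{B_0},\qquad B_0\to B_1\to\dots\to B_m,\qquad F\subseteq B_m.
\]
\end{lemma}

\begin{proof}
The \emph{depth} of a ball $A$ is the least integer $n\ge0$ with $F\subseteq K^nA$. A \emph{piece} of $A$ is a measurable set $E\subseteq A\cap G_{A^*}$ with $\mu(E)\ge\frac13\mu(A)$.

For $n=0,1,2,\dots$ in turn, use Zorn's lemma to choose a maximal family of pieces of balls of depth $n$ that are disjoint from each other and from all pieces chosen earlier. For each chosen piece $E$, record a ball $A_E$ of that depth of which it is a piece. Let $\mathcal B$ consist of the balls $A_E^*$. The chosen pieces are disjoint and have positive measure, so there are countably many. By \eqref{eps}, $\mu(E)\ge\eps\mu(A_E^*)$, so $\mathcal B$ is $\eps$-sparse.

Let $U_n$ be the union of the pieces chosen at stages $0,\dots,n$, and let $A$ be any ball of depth $n$. By maximality, $(A\cap G_{A^*})\setminus U_n$ has measure less than $\frac13\mu(A)$. By \eqref{eps}, $A\setminus G_{A^*}$ has measure at most $\frac13\mu(A)$. Hence
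\begin{equation}\label{third}
\mu(A\cap U_n)>\tfrac13\mu(A)\qquad\text{for every ball $A$ of depth $n$.}
\end{equation}

\emph{Starting a chain.} By \eqref{third}, the complement of $\bigcup_nU_n$ has no density points, so it is null. Thus almost every $s$ lies in a chosen piece, and hence in $G_{B_0}$ for some $B_0\in\mathcal B$.

\emph{Continuing a chain.} Balls of depth $0$ contain $F$. So it suffices, given $B\in\mathcal B$ of depth $n\ge1$, to find $B'\in\mathcal B$ of smaller depth with $B\to B'$.

The ball $K^{-1}B$ has depth $n+1$. By \eqref{third}, $U_{n+1}$ covers more than a third of it, while by \eqref{eps}, $G_B$ misses at most a third. So some chosen piece $E$, with $A=A_E$ of depth at most $n+1$, satisfies
\[
\mu(E\cap G_B\cap K^{-1}B)>0.
\]
Take $B'=A^*$. Then $\mu(G_B\cap G_{B'})>0$, since $E\subseteq G_{B'}$. Also $B'$ has depth less than $n$, since $F\subseteq K^{n+1}A\subseteq K^{n-1}B'$.

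Finally, the balls $K^{n+1}A\supseteq A$ and $K^{n-2}B\supseteq K^{-1}B$ intersect. The first has the larger radius, for otherwise \eqref{engulf} would give $F\subseteq K^{n+1}A\subseteq K^{n-1}B$, although $B$ has depth $n$. Thus $\rho(B)<\rho(K^3A)$. For $t\ge1$, applying \eqref{engulf} to $tB$ and $tK^3A$ gives $tB\subseteq tB'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\emph{Good sets.} Let $f\in L^{p_0}(S;X)$ vanish outside a bounded set $F$. By doubling, fix $\lambda\ge1$, depending only on $S$ and $\alpha$, with $2\mu(\alpha B)\le\lambda\eps\mu(B)$ for all balls $B$. Put
\begin{gather*}
f_B=f\one_{\alpha B},\qquad a_B=\lambda C_T\langle f\rangle_{p_0,\alpha B},\\
G_B=\{s\in B:\ \|Tf_B(s)\|\le a_B\ \text{ and }\ \Msh f_B(s)\le a_B\}.
\end{gather*}
H\"older's inequality gives $\|f_B\|_{L^{p_i}}\le\mu(\alpha B)^{1/p_i}\langle f\rangle_{p_0,\alpha B}$ for $i=1,2$. So the two weak type bounds give
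\begin{equation}\label{good}
\mu(B\setminus G_B)\le(\lambda^{-p_1}+\lambda^{-p_2})\,\mu(\alpha B)\le\eps\mu(B).
\end{equation}
(If $a_B=0$, both functions in the definition of $G_B$ vanish a.e.) Let $\mathcal B$ be the family given by Lemma~\ref{chain}.

\medskip
\emph{One link.} Suppose $B\to B'$. Since $\alpha B\subseteq\alpha B'$,
\[
v:=Tf_{B'}-Tf_B=T(f_{B'}\one_{S\setminus\alpha B})\quad\text{a.e.}
\]
The ball $B$ contains a point where $\Msh f_{B'}\le a_{B'}$. Hence $\|v(s)-v(s')\|\le a_{B'}$ for a.e.\ $(s,s')\in B\times B$. Moreover, $\|v(s')\|\le a_B+a_{B'}$ for $s'\in G_B\cap G_{B'}$, a set of positive measure. By Fubini's theorem,
\begin{equation}\label{link}
\|Tf_{B'}(s)-Tf_B(s)\|\le a_B+2a_{B'}\qquad\text{for a.e. }s\in B.
\end{equation}

\medskip
\emph{Telescoping.} There are only countably many finite chains in $\mathcal B$, so all the uses of \eqref{sub} and \eqref{link} below are valid outside one null set. For a.e.\ $s$, take the chain $B_0\to\dots\to B_m$ of Lemma~\ref{chain}. All its balls contain $s$, and
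\[
f=f_{B_0}+\sum_{j=1}^m(f_{B_j}-f_{B_{j-1}})
\]
is a sum of disjointly supported functions. By \eqref{sub}, \eqref{link}, the fact that $s\in G_{B_0}$, and Minkowski's inequality,
\begin{equation}\label{dom}
\begin{aligned}
\|Tf(s)\|&\le C_r\Big(a_{B_0}^r+\sum_{j=1}^m(a_{B_{j-1}}+2a_{B_j})^r\Big)^{1/r}\\
&\le3C_r\Big(\sum_{B\in\mathcal B}a_B^r\one_B(s)\Big)^{1/r}.
\end{aligned}
\end{equation}

\medskip
\emph{The stated form.} For each $B\in\mathcal B$ choose a cube $Q_B\supseteq\alpha B$ with $\mu(Q_B)\le L\mu(B)$, where $L\ge1$ depends only on $S$ and $\alpha$. For the version with balls, take $Q_B=\alpha B$. Then
\[
a_B\one_B\le\lambda LC_T\langle f\rangle_{p_0,Q_B}\one_{Q_B}.
\]
The disjoint sets $E_B$ witnessing the sparseness of $\mathcal B$ satisfy $\mu(E_B)\ge\eta\mu(Q_B)$ with $\eta=\eps/L$. So $\mathcal S=\{Q_B:B\in\mathcal B\}$ is $\eta$-sparse, and each of its members arises from at most $1/\eta$ balls. Now \eqref{dom} gives the theorem, with implicit constant $3\lambda L/\eta$. \qed

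\section{Supplement: the localized dyadic version}\label{s:local}

Lorist derives his theorem from a local one \cite[Theorem 3.2]{Lo}, in which abstract localizations $T_Pf$ replace the truncations. We did not need it above. For completeness we prove it in the same way, in operator-free form as in \cite{LLO}. On a dyadic tree the selection amounts to a stopping time, so we claim less novelty here.

Fix a cube $Q_0$ in a dyadic system $\mathcal D$. Below, all cubes are descendants of $Q_0$, including $Q_0$ itself, and are labelled by their generation. By doubling there is $b\ge1$, depending on $S$ and $\mathcal D$, such that $\mu(P)\le b\mu(P')$ whenever $P'$ is a child of $P$. Put $\theta=1/(8b)$.

\begin{proposition}
For each cube $P$ let $u_P\colon P\to Y$ be strongly measurable, let $a_P\ge0$, and set
\[
M_P(s)=\sup_{R:\,s\in R\subseteq P}\ \esssup_{s',s''\in R}
\|(u_P-u_R)(s')-(u_P-u_R)(s'')\|.
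\]
Suppose that $G_P=\{s\in P:\|u_P(s)\|\le a_P,\ M_P(s)\le a_P\}$ satisfies $\mu(P\setminus G_P)\le\theta\mu(P)$. Let $r\ge1$, and suppose that whenever $P_0\subseteq\dots\subseteq P_m$,
\[
\|u_{P_m}\|\le C_r\Big(\|u_{P_0}\|^r+\sum_{j=1}^m\|u_{P_j}-u_{P_{j-1}}\|^r\Big)^{1/r}
\quad\text{a.e. on }P_0.
\]
Then there is a $\frac12$-sparse family $\mathcal S$ of cubes with
\[
\|u_{Q_0}\|\le3C_r\Big(\sum_{P\in\mathcal S}a_P^r\one_P\Big)^{1/r}\quad\text{a.e. on }Q_0.
\]
\end{proposition}

\begin{proof}
Go down the generations. Let $U_P$ be the union of the sets $G_Q$ over the selected strict ancestors $Q$ of $P$. Select $P$ if it has a child $P'$ with $\mu(P'\cap U_P)\le\frac12\mu(P')$. In particular $Q_0$ is selected. Let $\mathcal S$ be the family of selected cubes. Every $P'\ne Q_0$ satisfies
\[
\mu(P'\cap U_{P'})>\tfrac12\mu(P').
\]
Indeed, if its parent $P$ is not selected, this follows from the rule. If $P$ is selected, it follows from $\mu(P'\setminus G_P)\le\frac18\mu(P')$.

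By the density theorem, a.e.\ $s\in Q_0$ therefore lies in $G_{P_0}$ for some $P_0\in\mathcal S$. Also, every $P\ne Q_0$ has a strict ancestor $Q\in\mathcal S$ with $\mu(G_P\cap G_Q)>0$. As in \eqref{link}, this gives $\|u_Q-u_P\|\le a_P+2a_Q$ a.e.\ on $P$. Following these links from $P_0$ to $Q_0$ and summing as in \eqref{dom} proves the estimate.

For sparseness, note that the sets $H_P=G_P\setminus U_P$, $P\in\mathcal S$, are disjoint, and that $\mu(H_P)\ge(\frac1{2b}-\theta)\mu(P)=3\theta\mu(P)$. If $P$ is a strict descendant of $Q\in\mathcal S$, then $H_P\subseteq Q\setminus G_Q$. So the selected strict descendants of $Q$ have total measure at most $\frac13\mu(Q)$. Removing them from $Q$ leaves the required set $E_Q$.
\end{proof}

To recover \cite[Theorem 3.2]{Lo}, take $u_P=T_Pf$ and $a_P=\lambda C_T\langle f\rangle_{p_0,\alpha P}$ in the notation of that paper. The localization properties used there are $\|u_P\|\le\|T(f\one_{\alpha P})\|$ and $M_P\le\mathcal M^{\#}_{T,P}(f\one_{\alpha P})$ on $P$. With these, the hypothesis on $G_P$ is the computation \eqref{good}, for $\lambda$ large in terms of $S$, $\mathcal D$ and $\alpha$.

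\begin{thebibliography}{99}

\bibitem{AM} R. Alvarado and M. Mitrea, \emph{Hardy spaces on Ahlfors-regular quasi metric spaces}, Lecture Notes in Math. 2142, Springer, 2015.

\bibitem{CDPV} J. M. Conde-Alonso, F. Di Plinio, I. Parissis and M. N. Vempati, \emph{A metric approach to sparse domination}, arXiv:2009.00336.

\bibitem{CLR} J. M. Conde-Alonso, E. Lorist and G. Rey, \emph{Cancellative sparse domination}, arXiv:2603.08446.

\bibitem{CF} A. C\'ordoba and R. Fefferman, \emph{A geometric proof of the strong maximal theorem}, Ann. of Math. 102 (1975), 95--100.

\bibitem{DP} F. Di Plinio, \emph{Sparse domination modulo polynomials}, arXiv:2610.09771.

\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012), 1--33.

\bibitem{K1} G. A. Karagulyan, \emph{An abstract theory of singular operators}, arXiv:1611.03808.

\bibitem{K2} G. A. Karagulyan, \emph{New estimates for bounded oscillation operators}, arXiv:2308.02672.

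\bibitem{La} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. 217 (2017), 181--195.

\bibitem{Le} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. 22 (2016), 341--349.

\bibitem{Le26} A. K. Lerner, \emph{Sparse domination of Calder\'on--Zygmund operators by mean oscillations}, arXiv:2605.25919.

\bibitem{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Operator-free sparse domination}, Forum Math. Sigma 10 (2022); arXiv:2106.16202.

\bibitem{LO} A. K. Lerner and S. Ombrosi, \emph{Some remarks on the pointwise sparse domination}, J. Geom. Anal. 30 (2020); arXiv:1901.00195.

\bibitem{Lo} E. Lorist, \emph{On pointwise $\ell^r$-sparse domination in a space of homogeneous type}, J. Geom. Anal. 31 (2021); arXiv:1907.00690.

\end{thebibliography}

\end{document}
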